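\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\O{\mathrm{O}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\GB}{\Gamma_{\mathbf B_1}}
\newcommand{\Gm}{\Gamma_{\mathrm m}}
\newcommand{\Cob}{\Phi_{\mathrm{Cob}}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Common compactifications for $(3,6)$-$K3$ surfaces and cubic surfaces]
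{Common compactifications of the moduli spaces of $(3,6)$-$K3$ surfaces
and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda and Nagano identified an open subset shared by the ball quotient for
marked nodal cubic surfaces and the quotient of a domain of type IV for $K3$
surfaces branched along six lines. We extend their identification to an
isomorphism of projective fourfolds: the perfect cone toroidal
compactification of the quotient of type IV is a semitoroidal
compactification of the ball quotient. We then determine all isomorphisms
between semitoroidal compactifications of the two quotients. Up to the Weyl
group of type $E_6$, each is induced by the Coble map, and exactly $2^{90}$
compactifications of the quotient of type IV occur. We also prove that no
variety contains both quotients as complements of divisors. Hence, in contrast
to the Janus-like threefold of Hunt and Weintraub, the two compactifications
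cannot both be toroidal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two arithmetic quotients}
Six general points of $\P^2$ determine a marked cubic surface, and the six dual
lines determine a $K3$ surface. The corresponding period mappings take values
in two arithmetic quotients of dimension four. The first is the ball quotient
$Y^\circ=\B^4/\Gm$ of Allcock, Carlson, and Toledo \cite{ACT02}. The second is
the quotient $X^\circ=\mathcal D/\GB$ of a domain of type IV studied by
Matsumoto, Sasaki, and Yoshida \cite{MSY92}. Their Baily--Borel
compactifications $Y$ and $X$ are related by the birational \emph{Coble map}
$\Cob:X\dashrightarrow Y$.

It was pointed out in \cite{ACT02} that this resembles the Janus-like
phenomenon of Hunt and Weintraub \cite{HW94,Hun96}, in which one projective
threefold is a toroidal compactification of a Siegel modular variety and also
of a ball quotient. Maeda and Nagano \cite[Theorem~2.2]{MN26} proved an analog
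for open subsets:
\begin{equation}\label{eq:MN}
\Cob:X_{\mathrm{com}}\xrightarrow{\ \sim\ }Y^\circ\setminus D_{\mathrm{pair}}.
\end{equation}
Here $X_{\mathrm{com}}$ is the complement of ten surfaces in $X^\circ$, and
$D_{\mathrm{pair}}$ is a union of fifteen divisors. At the end of
\cite[Section~5.2]{MN26}, they ask for a description of $\Cob$ by modular
forms, and for the relation between the toroidal compactifications of
$X^\circ$ and of $Y^\circ$.

\subsection{Known compactifications}
The toroidal compactification of $Y^\circ$ is Naruki's cross-ratio variety
$\cN$ \cite{Nar82}; this was indicated in \cite{ACT02} and proved by Gallardo,
Kerr, and Schaffler \cite{GKS21}. Looijenga's semitoroidal compactifications
\cite{Loo03a,Loo03b} lie between toroidal and Baily--Borel compactifications.
Dolgachev, van Geemen, and Kond\=o \cite[Section~2]{DvGK05} resolved $\Cob$ by
three blow-ups and matched the boundary divisors, and we use their result.
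Hosono, Lian, Takagi, and Yau \cite{HLTY20} constructed resolutions of $X$ for
the purposes of mirror symmetry, starting from the blow-up of its singular
lines. Our interpretation of that blow-up as a toroidal compactification is
modeled on Igusa's desingularization of Siegel modular threefolds \cite{Igu67}.

\subsection{Overview of the results}
We prove three theorems. The first extends \eqref{eq:MN} to an isomorphism of
compactifications and answers both questions of \cite{MN26}. The second lists
all isomorphisms between semitoroidal compactifications of the two quotients,
without assuming any compatibility with the period mappings. The third is a
uniqueness theorem for the Coble map. It implies that the literal analog of the
theorem of Hunt and Weintraub is false for this pair of quotients.

\section{Main results}

\subsection{The perfect cone compactification}
At each cusp of $X$ of dimension zero, let $\Sigma$ be the perfect cone
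decomposition. We will see that it is the fan over the tessellation of
hyperbolic $3$-space by regular ideal octahedra. Let $X_\Sigma$ be the
associated toroidal compactification. For a partition of $\{1,\dots,6\}$ into
triples $I$ and $I^c$, let $Q_I\subset X$ be the surface on which both triples
of points are collinear.

\begin{thm}\label{thm:janus}
The following statements hold.
\begin{enumerate}
\item The Coble map is given by the full space of cusp forms of weight six and
trivial character for $\GB$. Its base scheme is the reduced boundary of $X$,
and the blow-up of this scheme is $X_\Sigma$.
\item The Coble map extends to an isomorphism from $X_\Sigma$ onto a
semitoroidal compactification of $Y^\circ$. In this projective variety, the
complement of $X^\circ$ is the closure of $D_{\mathrm{pair}}$. The complement
of $Y^\circ$ is the disjoint union of the thirty singular points of $X_\Sigma$
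and the strict transforms of the ten surfaces $Q_I$.
\item Naruki's variety $\cN$ is the blow-up of $X_\Sigma$ along these thirty
points and ten surfaces.
\end{enumerate}
\end{thm}

Thus $X_\Sigma$ contains the whole of both arithmetic quotients, and
\eqref{eq:MN} describes their intersection.

\subsection{Classification of common compactifications}
The octahedra of $\Sigma$ fall into thirty $\GB$-orbits. Each octahedron has
three \emph{equatorial planes}, each passing through four of its vertices.
Choose a subset of these planes for every orbit, and let $S$ denote this
choice. Cutting the octahedra along the chosen planes gives an admissible fan
$\Sigma_S$. There are $8^{30}=2^{90}$ such fans.

\begin{thm}\label{thm:classification}
For every $S$, the Coble map extends to an isomorphism from $X_{\Sigma_S}$ onto
a semitoroidal compactification of $Y^\circ$. Exactly $2^{60}$ of the
$X_{\Sigma_S}$ are smooth.

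Conversely, let $X'\to X$ be a proper modification with $X'$ normal which is an
isomorphism over $X^\circ$, for instance a toroidal or semitoroidal
compactification. Let $\psi$ be any isomorphism from $X'$ onto a semitoroidal
compactification of $Y^\circ$. Then $X'=X_{\Sigma_S}$ for a unique $S$, and
$\psi$ extends $w\circ\Cob$ for some $w\in W(E_6)$.
\end{thm}

\subsection{Uniqueness of the Coble map}

\begin{thm}\label{thm:rigidity}
Let $Z$ be a separated algebraic space of finite type over $\C$ in which
$X^\circ$ and $Y^\circ$ are embedded, in any way, as dense open subsets. Assume
one of the following conditions:
\begin{itemize}
\item[(a)] $Z\setminus X^\circ$ has pure codimension one;
\item[(b)] $Z$ is a semitoroidal compactification of $Y^\circ$.
\end{itemize}
Then the induced birational map $X\dashrightarrow Y$ is $w\circ\Cob$ for some
$w\in W(E_6)$. In particular, $X^\circ\cap Y^\circ=X_{\mathrm{com}}$.
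\end{thm}

In this situation $X^\circ\setminus Y^\circ$ is a nonempty open subset of
$Z\setminus Y^\circ$ of dimension two. This gives the following.

\begin{cor}\label{cor:no-janus}
No variety contains both $X^\circ$ and $Y^\circ$ as complements of divisors, and
no Zariski open subset of $\cN$ is isomorphic to $X^\circ$. In particular, no
toroidal compactification of $X^\circ$ is isomorphic to the toroidal
compactification of $Y^\circ$, even abstractly.
\end{cor}

Hence the word ``semitoroidal'' in Theorem~\ref{thm:janus}(2) cannot be
replaced by ``toroidal'' for any choice of fan.

\subsection{Organization of the paper}
Section~\ref{sec:K3} treats the compactifications of $X^\circ$, and
Section~\ref{sec:cubic} treats those of $Y^\circ$. The three theorems are
proved in Section~\ref{sec:comparison}. Appendix~\ref{app:cubics} contains an
elementary dimension count.

\section*{Notation and preliminaries}
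All compactifications below are Moishezon spaces, and we also regard them as
algebraic spaces. We list the known facts that will be used.

\medskip
\noindent\textbf{The quotient of type IV.}
Put $\mathbf T=U\oplus U\oplus\langle-1\rangle^{\oplus2}$ and
$\mathbf B_1=\mathbf T(2)$. Let $\mathcal D$ be the associated domain of type
IV. The group $\GB$ consists of the elements of $\O^+(\mathbf T)$ congruent to
the identity modulo $2$. For the following, see
\cite{DO88,MSY92,Mat93,NU22} and \cite[Chapter~3]{Hun96}.
\begin{itemize}
\item[(X1)] The variety $X$ is the GIT quotient of six ordered points
$p_1,\dots,p_6\in\P^2$. It is the double covering $z^2=P(x)$ of
$\P^4=\{x_1+\dots+x_6=0\}$ branched along the Igusa quartic $P=0$. We use
$x_1,\dots,x_5$ as coordinates and write $h$ for the pullback of the hyperplane
class. Then $K_X=-3h$, and the sections of $kh$ are the modular forms of weight
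$2k$ and trivial character. Permutations of the six points are induced by
elements of $\O^+(\mathbf T)$.
\item[(X2)] The subset $X^\circ$ is both the stable locus and the smooth locus.
Its complement consists of the fifteen lines $\ell_{ij}=\{p_i=p_j\}$, which
are identified with the singular lines of the quartic. Two of them meet exactly
when their index pairs are disjoint. The cusps of dimension zero are the
fifteen points $\ell_{ij}\cap\ell_{kl}\cap\ell_{mn}$.
\item[(X3)] The conic divisor is $C_0=\{z=0\}$. For a triple $I$, let $C_I$ be
its collinearity divisor. Then $C_I+C_{I^c}$ is the pullback of a hyperplane
$\{L_I=0\}$, onto which $C_I$ maps isomorphically. The intersection
$Q_I=C_I\cap C_{I^c}\subset C_0$ is a smooth quadric. The hyperplane contains
$\ell_{ij}$ exactly when $\{i,j\}$ lies in $I$ or in $I^c$, and these six lines
form a curve of type $(3,3)$ on $Q_I$. The ten hyperplanes correspond to the
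ten nodes of the Segre cubic, which is the dual variety of the Igusa quartic.
\end{itemize}
In this notation, $X_{\mathrm{com}}=X^\circ\setminus\bigcup_IQ_I$.

\medskip
\noindent\textbf{The ball quotient.}
Roots of $E_6$ are always taken up to sign. The thirty-six roots are
$\alpha_0=2e_0-\sum_{i=1}^6e_i$, $\beta_I=e_0-\sum_{i\in I}e_i$, and $e_i-e_j$.
Let $V$ be the affine cone over the Segre embedding of $(\P^1)^3$. For the
following, see \cite{Nar82,CvG04}, \cite[Section~2]{DvGK05}, and
\cite[Theorem~1.4]{GKS21}.
\begin{itemize}
\item[(Y1)] The variety $Y^\circ$ is smooth, and
$Y/W(E_6)\cong\P(1,2,3,4,5)$. The forty cusps $c$ of $Y$ correspond to the root
subsystems of type $3A_2$ and form one $W(E_6)$-orbit. Each germ $(Y,c)$ is
isomorphic to $(V,0)$. The blow-up $\rho:\cN\to Y$ of the cusps is the toroidal
compactification. Its exceptional divisors $E_c\cong(\P^1)^3$ have normal
bundle $\cO(-1,-1,-1)$.
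\item[(Y2)] The singular cubic surfaces form thirty-six prime divisors
$D_\alpha$, indexed by the roots. On $\cN$, these and the $E_c$ form a divisor
with simple normal crossings. There, distinct $D_\alpha$ and $D_\beta$ meet
only if $\alpha\perp\beta$, and $D_\alpha$ meets $E_c$ exactly when
$\alpha\in c$. The three factors of $E_c$ correspond to the three components
$A$ of $c$. The three divisors $D_\alpha$ with $\alpha\in A$ cut out distinct
fibers of the projection to the corresponding factor.
\item[(Y3)] The variety $Y\subset\P^9$ is the image of $\Cob$, which is defined
by a ten-dimensional space of sections of $3h$ vanishing on the lines
$\ell_{ij}$. This map identifies $X\setminus(C_0\cup\bigcup C_I)$ with
$Y\setminus\bigcup D_\alpha$. It maps $C_0$, $C_I$, and the divisor obtained by
blowing up the generic point of $\ell_{ij}$ birationally onto $D_{\alpha_0}$,
$D_{\beta_I}$, and $D_{e_i-e_j}$, respectively.
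\end{itemize}
We put $D_{\mathrm{pair}}=Y^\circ\cap\bigcup D_{e_i-e_j}$ and write $H$ for the
hyperplane class of $Y$.

\section{Compactifications of the quotient of type IV}\label{sec:K3}

\subsection{The blow-up of the boundary}
Let $\mathcal I$ be the ideal sheaf of the reduced curve $\bigcup\ell_{ij}$, and
let $\pi:J\to X$ be its blow-up. For the local computation below, compare
\cite{DvGK05,HLTY20}.

\begin{prop}\label{prop:J}
The following statements hold.
\begin{enumerate}
\item The variety $J$ is normal and has exactly thirty singular points. They are
isomorphic to $(V,0)$ and are permuted transitively by $S_6$.
\item One has $\mathcal I\cO_J=\cO_J(-F)$ with $F=\sum F_{ij}$, where $F_{ij}$
is a prime divisor dominating $\ell_{ij}$. Moreover, $-K_J=3h-F$.
\item The sections $zx_i$ and $\partial P/\partial x_i$, for $1\le i\le5$, form
a basis of $H^0(X,\mathcal I(3h))$ and generate the sheaf $\mathcal I(3h)$.
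\end{enumerate}
\end{prop}

\begin{proof}
Take $p_1,p_3,p_5$ to be the coordinate points, and take $p_2,p_4,p_6$ to be the
rows of an invertible matrix $(m_{ij})$ with $m_{ii}=1$. The invariants of the
remaining torus are generated by
\[
y_1=m_{23}m_{32},\quad y_2=m_{13}m_{31},\quad y_3=m_{12}m_{21},\quad
u=m_{12}m_{23}m_{31},\quad v=m_{21}m_{32}m_{13}.
\]
Thus a neighborhood of $\ell_{12}\cap\ell_{34}\cap\ell_{56}$ in $X$ is the open
subset $\det(m_{ij})\ne0$ of
\begin{equation}\label{eq:chart}
uv=y_1y_2y_3.
\end{equation}
The three lines are the $y_i$-axes, and the chart contains every point of them
apart from the other cusps of dimension zero. Hence the translates of this
chart cover the boundary. In the chart,
\[
\mathcal I=(u,\ v,\ y_1y_2,\ y_1y_3,\ y_2y_3),
\]
which is also the Jacobian ideal of \eqref{eq:chart}.

On the chart of $J$ where $y_1y_2$ generates $\mathcal I$, put $a=u/(y_1y_2)$
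and $b=v/(y_1y_2)$. Then $y_3=aby_1y_2$, so this chart is an affine space with
coordinates $y_1,y_2,a,b$. Its exceptional divisor is $y_1y_2=0$. On the chart
where $u$ generates $\mathcal I$, put $s_i=y_i/u$. The coordinate ring is
generated by $u$, $us_i$, $us_is_j$ for $i\neq j$, and $us_1s_2s_3$, so this
chart is $V$. Its exceptional divisor $u=0$ is reduced and has three
components, one over each axis. The other three charts are obtained by
symmetry. Therefore $J$ has two singular points over each of the fifteen
cusps. They are interchanged by the permutation $(13)(24)$, which
interchanges $u$ and $v$. This proves (1).

At a general point of $\ell_{ij}$, the variety $X$ is the product of a line and
an ordinary double point of dimension three. Hence exactly one exceptional
divisor dominates $\ell_{ij}$, and its discrepancy is one. This proves (2).

The sections in (3) generate the Jacobian ideal of $z^2=P$, which we have seen
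to be $\mathcal I$. They are independent because the Igusa quartic is not a
cone. Every section of $\mathcal I(3h)$ is the sum of $z$ times a linear form
and a cubic form vanishing on the fifteen lines. Lemma~\ref{lem:cubics} now
gives (3).
\end{proof}

\subsection{The octahedral fan}
By (X1) and (X2), the group $\O^+(\mathbf T)$ is transitive on the cusps of each
dimension. Write $\mathbf T=\langle\mathbf e,\mathbf f\rangle\oplus\mathbf K$,
where $\mathbf e,\mathbf f$ is the standard basis of $U$ and
\[
\mathbf K=U\oplus\langle-1\rangle^{\oplus2}
\cong\langle1\rangle\oplus\langle-1\rangle^{\oplus3}.
\]
Let $\mathcal C\subset\mathbf K\otimes\R$ be the positive cone. The map
$\xi\mapsto[\mathbf f+\xi-\frac12(\xi,\xi)\mathbf e]$ identifies
$\mathbf K\otimes\R+i\mathcal C$ with $\mathcal D$. The translation by
$a\in\mathbf K\otimes\Q$ sends $\mathbf f$ to
$\mathbf f+a-\frac12(a,a)\mathbf e$ and sends $k\in\mathbf K$ to
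$k-(k,a)\mathbf e$. It therefore belongs to $\GB$ exactly when
$a\in2\mathbf K$. It follows that the stabilizer of $\mathbf e$ in $\GB$ is
\begin{equation}\label{eq:stabilizer}
2\mathbf K\rtimes\overline\Gamma,\qquad
\overline\Gamma=\{g\in\O(\mathbf K)\mid g\mathcal C=\mathcal C,\
g\equiv\mathrm{id}\bmod2\}.
\end{equation}

The perfect cone decomposition $\Sigma$ consists of the cones over the faces of
the convex hull of $\mathbf K\cap\overline{\mathcal C}\setminus\{0\}$. It is
admissible and $\O^+(\mathbf T)$-invariant \cite[Chapter~II, Section~5]{AMRT10}.
For $m\in\mathbf K\cap\mathcal C$ with $(m,m)=1$, the lattice $m^\perp$ has an
orthogonal basis $\epsilon_1,\epsilon_2,\epsilon_3$ with
$(\epsilon_i,\epsilon_i)=-1$. Let $\sigma_m$ be the cone spanned by the six
isotropic vectors $m\pm\epsilon_i$. It is the cone over an ideal octahedron
whose equatorial planes are the $\epsilon_i^\perp$.

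\begin{lem}\label{lem:octahedra}
The maximal cones of $\Sigma$ are the cones $\sigma_m$. In particular, all rays
of $\Sigma$ are isotropic.
\end{lem}

\begin{proof}
Every nonzero $k\in\mathbf K\cap\overline{\mathcal C}$ satisfies $(m,k)\ge1$,
with equality exactly for $k=m$ and $k=m\pm\epsilon_i$. Hence $\sigma_m$ is a
maximal cone of $\Sigma$. The vector $m'=2m+\epsilon_1+\epsilon_2+\epsilon_3$
satisfies $(m',m')=1$ and $(m',m+\epsilon_i)=1$. Thus $\sigma_{m'}$ is the
neighbor of $\sigma_m$ across the facet spanned by the $m+\epsilon_i$. The
other seven facets are obtained by changing signs. Since any two maximal cones
are joined by a chain of neighbors, there are no other maximal cones.
\end{proof}

\begin{prop}\label{prop:toroidal}
The identity of $X^\circ$ extends to an isomorphism $X_\Sigma\cong J$.
\end{prop}

\begin{proof}
We first work over a cusp of dimension one. Write
$\xi=(\tau,\omega,\zeta_1,\zeta_2)$ with
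$(\xi,\xi)=2\tau\omega-\zeta_1^2-\zeta_2^2$, and consider the cusp
$\operatorname{Im}\omega\to\infty$. Its stabilizer acts on $\tau$ through the
congruence subgroup of level two in $\mathrm{PSL}_2(\Z)$, which acts freely. By
\eqref{eq:stabilizer}, the transformations fixing $\tau$ are generated by the
sign changes of $\zeta_1$ and $\zeta_2$ and by
\[
\omega\mapsto\omega+2,\qquad\zeta\mapsto\zeta+2n,\qquad
(\omega,\zeta)\mapsto(\omega+2n\cdot\zeta+2(n\cdot n)\tau,\ \zeta+2n\tau)
\qquad(n\in\Z^2).
\]
For $a\in\{0,1\}$, put
$\vartheta_a(t)=\sum_{r\in\Z+a/2}e^{2\pi i(r^2\tau+rt)}$. These two even theta
functions have no common zero and define the quotient map from
$\C/(2\Z+2\tau\Z)$ to its quotient $\P^1$ by $\pm1$. The four functions
\[
\vartheta_a(\zeta_1)\,\vartheta_b(\zeta_2)\,e^{\pi i\omega}
\]
are invariant under the transformations above. Hence, locally in $\tau$, the
toroidal compactification is the product of a disc and a neighborhood of the
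zero section in the line bundle $\cO(-1,-1)$ on $\P^1\times\P^1$. The morphism
to the normal variety $X$ contracts the zero section to a point. It is therefore
the blow-up of the reduced singular curve. Thus $X_\Sigma\cong J$ away from
the fibers over the cusps of dimension zero.

These fibers contain no divisors, by Lemma~\ref{lem:octahedra} and
Proposition~\ref{prop:J}(2). So $X_\Sigma$ and $J$ are isomorphic in
codimension one, and the reduced boundary $F'$ of $X_\Sigma$ corresponds to
$F$.

The function $y\mapsto\min_m(m,y)$ is an $\O^+(\mathbf T)$-invariant
polarization function for $\Sigma$. Choose a neat subgroup of $\GB$ that is
normal and of finite index in $\O^+(\mathbf T)$. By Tai's projectivity theorem
\cite[Chapter~IV, Section~2]{AMRT10}, the polarization function defines an
invariant effective boundary divisor on the toroidal compactification for this
subgroup, whose negative is ample over the Baily--Borel compactification. A
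multiple of this divisor descends to the finite quotient $X_\Sigma$, where by
symmetry it is a multiple of $F'$. Hence $-F'$ is $\Q$-Cartier and ample over
$X$, as is $-F$. Consequently both $X_\Sigma$ and $J$ are equal to
$\Proj_X\bigoplus_{k\ge0}\pi_*\cO_J(-kF)$.
\end{proof}

\subsection{Subdivisions of the octahedra}\label{subsec:subdivision}
For $R\subset\{1,2,3\}$, let $V_R$ be the closure of the graph of the projection
$V\dashrightarrow(\P^1)^R$. It is a bundle over $(\P^1)^R$ whose fiber is the
cone over the Segre embedding of the remaining factors. The inverse image of
$0\in V$ is the zero section $(\P^1)^R$. For $|R|\le1$, this section is the
singular locus of $V_R$. For $|R|\ge2$, the variety $V_R$ is smooth. For
$|R|=0$ and $|R|=2$, the morphism $V_{\{1,2,3\}}\to V_R$ is the blow-up of the
zero section. The eight modifications $V_R$ are intrinsic to the germ $(V,0)$,
since they are determined by the projections of the exceptional divisor of its
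blow-up.

\begin{prop}\label{prop:subdivision}
The $\GB$-orbits of octahedra correspond bijectively to the thirty singular
points of $X_\Sigma$. Each $\Sigma_S$ is an admissible fan, and $X_{\Sigma_S}$
is obtained from $X_\Sigma$ by making the modification $V_R\to V$ at each
singular point, where $R$ is the chosen set of equatorial planes.
\end{prop}

\begin{proof}
By \eqref{eq:stabilizer}, the torus at the cusp has coordinates
$t_0=e^{\pi i(\xi,m)}$ and $t_j=e^{\pi i(\xi,\epsilon_j)}$. The coordinate ring
of the affine toric variety of $\sigma_m$ is spanned by the monomials
$t_0^kt_1^{k_1}t_2^{k_2}t_3^{k_3}$ with $|k_j|\le k$. The stabilizer of
$\sigma_m$ in $\overline\Gamma$ is the group of sign changes of the
$\epsilon_j$, which acts by $t_j\mapsto t_j^{\pm1}$. Put $s_j=t_j+t_j^{-1}$.
The invariants are spanned by the monomials
$t_0^ks_1^{a_1}s_2^{a_2}s_3^{a_3}$ with $0\le a_j\le k$, so the quotient is $V$.
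Hence the point of $X_\Sigma$ attached to each orbit of octahedra is singular.
All singular points arise in this way, by the transitivity in
Proposition~\ref{prop:J}(1).

The stabilizer of $\sigma_m$ preserves each equatorial plane, and these planes
subdivide no proper face of $\sigma_m$. Thus $\Sigma_S$ is well defined and
admissible, and $X_{\Sigma_S}\to X_\Sigma$ is an isomorphism away from the
thirty points. Cutting $\sigma_m$ along the $\epsilon_j^\perp$ with $j\in R$
gives the normalized graph of the map $(t_j)_{j\in R}$ to $(\P^1)^R$. Its
quotient by the sign changes is the normalized graph of $(s_j)_{j\in R}$, which
is $V_R$.
\end{proof}

\section{Compactifications of the ball quotient}\label{sec:cubic}

\subsection{Semitoroidal compactifications}
Let $\Lambda$ be the standard Eisenstein lattice of signature $(1,4)$, so that
$\Gm$ is its congruence group of level $\sqrt{-3}$, up to $\pm1$. A
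semitoroidal compactification of $Y^\circ$ is specified by a $\Gm$-equivariant
choice of a rational subspace of $v^\perp/v$ for every rational isotropic line
$v$. It is the normal space obtained from the toroidal compactification by
contracting, in each boundary divisor, the images of the translates of the
corresponding abelian subvariety \cite[Section~4]{Loo03a}.

Given a subset $R_c$ of the three factors of $E_c$ for every cusp $c$, let
$Y_{\mathbf R}$ be obtained from $Y$ by the modifications $V_{R_c}\to V$.

\begin{lem}\label{lem:semitoroidal}
The semitoroidal compactifications of $Y^\circ$ are exactly the spaces
$Y_{\mathbf R}$.
\end{lem}

\begin{proof}
The lattice $v^\perp/v$ is the standard definite Eisenstein lattice of rank
three. The stabilizer of $v$ in the congruence group acts on it through the
group of all diagonal matrices whose entries are cube roots of unity
\cite[proof of Proposition~2.1]{AF02}. The invariant subspaces are the eight
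coordinate subspaces. They give eight distinct contractions of $E_c$.

On the other hand, a normal space through which $\rho$ factors is determined by
the fibers of the morphism from $\cN$. These fibers are connected. By
Blanchard's lemma \cite[Section~2.4]{Akh95}, the connected group
$\mathrm{PGL}_2^3$ permutes the fibers contained in $E_c$. A subgroup of
$\mathrm{PGL}_2^3$ containing a Borel subgroup is one of eight parabolic
subgroups. So the fibers are those of a projection $E_c\to(\P^1)^R$, and the
eight contractions above are the eight $V_R$.
\end{proof}

\subsection{Small modifications}

\begin{lem}\label{lem:small}
Let $\cW$ be a normal quasi-projective variety, and let $f:\cW\to Y$ be a
birational morphism that contracts no divisor. Then $f$ lifts to an open
immersion $\cW\hookrightarrow Y_{\mathbf R}$ for some $\mathbf R$ with
$|R_c|\le2$ for all $c$.
\end{lem}

\begin{proof}
Every prime divisor of $\cW$ corresponds to a prime divisor of $Y$, and only
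finitely many prime divisors of $Y$ do not arise in this way. Choose a very
ample divisor $M$ on $\cW$ and rational functions
$\varphi_0,\dots,\varphi_r\in H^0(\cW,M)$ that embed $\cW$. Let $D$ be a Weil
divisor on $Y$ that agrees with $M$ along the prime divisors of $\cW$. We take
its remaining coefficients so large that every $\varphi_i$ lies in $H^0(Y,D)$.

Lift $D$ to a divisor $\widetilde D$ on $\cN$. After adding multiples of the
$E_c$, we may assume that each $\widetilde D|_{E_c}$ has tridegree
$(a_1,a_2,a_3)$ with $\min a_i=0$. For $j>0$ and $k\ge0$, the restriction of
$k\widetilde D+jE_c$ to $E_c$ has no nonzero section. Hence
$\rho_*\cO(k\widetilde D)=\cO_Y(kD)$. The divisor $\widetilde D$ is $\rho$-nef,
and $-K_\cN$ is $\rho$-ample because it has tridegree $(1,1,1)$. By the relative
base point free theorem \cite[Theorem~3.24]{KM98}, $\widetilde D$ is
$\rho$-semiample. Therefore
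\[
\Proj_Y\bigoplus_{k\ge0}\cO_Y(kD)=Y_{\mathbf R},\qquad R_c=\{i\mid a_i>0\}.
\]
The natural maps $f^*\cO_Y(kD)\to\cO_\cW(kM)$ are surjective, so they define a
birational morphism $\cW\to Y_{\mathbf R}$. It is injective because the
$\varphi_i$ separate the points of $\cW$. By Zariski's Main Theorem, it is an
open immersion.
\end{proof}

\section{Comparison of the compactifications}\label{sec:comparison}

\subsection{Extension of the Coble map}

\begin{proof}[Proof of Theorem~\ref{thm:janus}]
By (X1), $H^0(X,\mathcal I(3h))$ is the space of cusp forms of weight six and
trivial character. It has dimension ten by Proposition~\ref{prop:J}(3), so it is
the space in (Y3). Propositions~\ref{prop:J}(3) and~\ref{prop:toroidal} give
(1). In particular, $X_\Sigma=J$ is the closure of the graph of $\Cob$.

By (Y3) and Proposition~\ref{prop:J}(2), the morphism $J\to Y$ contracts no
divisor. Since $J$ is complete, Lemma~\ref{lem:small} gives $J=Y_{\mathbf R}$
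with $|R_c|\le2$. This is a semitoroidal compactification by
Lemma~\ref{lem:semitoroidal}. The singular locus of $J$ consists of thirty
points. By Section~\ref{subsec:subdivision}, it follows that $R_c=\emptyset$ at
thirty cusps and $|R_c|=2$ at the other ten.

Thus $J\setminus Y^\circ$ consists of the thirty singular points and ten
disjoint copies of $\P^1\times\P^1$. By (X3), we can write $P=P_2^2+L_IP_3$, with
$P_2=L_I=z=0$ on $Q_I$. Hence $dP=P_3\,dL_I$ along $Q_I$, and $\Cob$ is constant
on $Q_I\cap X^\circ$. The ten surfaces are therefore the strict transforms of
the $Q_I$. By (Y3), the divisor $J\setminus X^\circ=F$ is the closure of
$D_{\mathrm{pair}}$. This proves (2). Statement (3) follows from the
description of $V_{\{1,2,3\}}\to V_R$ in Section~\ref{subsec:subdivision}.
\end{proof}

\begin{rem}\label{rem:classes}
On $X_\Sigma$ we have $H=3h-F=-K_{X_\Sigma}$, and so $H=-K_Y$. As a section of
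$3h-F$, the cusp form $zL_I$ has divisor $C_0+C_I+C_{I^c}+\sum F_{ij}$, where the
sum runs over the six lines in $Q_I$. The nine corresponding roots form a
subsystem of type $3A_2$. Applying $W(E_6)$, we recover the classical relation
\begin{equation}\label{eq:nine}
\sum_{\alpha\in c}D_\alpha\sim-K_Y\qquad\text{for every cusp }c.
\end{equation}
\end{rem}

\subsection{A del Pezzo surface in the quotient of type IV}
To prove Theorem~\ref{thm:rigidity}, we restrict the divisors $D_\alpha$ to a
complete surface in $X^\circ$. Let $G\subset X$ be the inverse image of a general
plane in $\P^4$. It is a del Pezzo surface of degree two contained in $X^\circ$,
and $-K_G=h|_G$. Degrees of subvarieties of $X$ are taken with respect to $h$.
By Bertini's theorem, a given prime divisor of $X$ meets $G$ in an irreducible
reduced curve of the same degree. Such a curve has negative self-intersection
exactly when its degree is one, and then it is a $(-1)$-curve.

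\begin{lem}\label{lem:degree-one}
The prime divisors of degree one on $X$ are the twenty $C_I$. No surface is
contained in three of them.
\end{lem}

\begin{proof}
A prime divisor of degree one maps birationally onto a hyperplane on which $P$
is a square. This hyperplane is tangent to the Igusa quartic along a surface. By
biduality, it is a singular point of the dual variety, so it is one of the
hyperplanes $L_I=0$. On $X_{\mathrm{com}}$, the $C_I$ have normal crossings by
Theorem~\ref{thm:janus} and (Y2). Each $Q_I$ spans its hyperplane, so it lies
only in $C_I$ and $C_{I^c}$.
\end{proof}

\begin{lem}\label{lem:no-contraction}
In the situation of Theorem~\ref{thm:rigidity}, the induced birational map is a
morphism $f:X^\circ\to Y$ that contracts no divisor.
\end{lem}

\begin{proof}
On $X^\circ\cap Y^\circ$, the map $f$ is an open immersion. Let
$x\in X^\circ\setminus Y^\circ$. Since $Z$ is separated, the fiber over $x$ of
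the closure of the graph of $f$ contains no point of $Y^\circ$. This fiber is
therefore finite. By Zariski's Main Theorem, $f$ is regular at $x$, and $f(x)$
is a cusp.

The divisor $f^*H|_G$ is nef and big. By the Hodge index theorem, the curves cut
on $G$ by the contracted divisors have a negative definite intersection matrix.
So every contracted divisor is one of the $C_I$. Two of them cannot meet in
$X^\circ$, since otherwise they would cut out two intersecting $(-1)$-curves.
Suppose that one is contracted. After relabeling, it is $C_{123}$, and its image
is a cusp $c$.

Assume (b). By Lemma~\ref{lem:semitoroidal}, $Z$ coincides with $\cN$ over a
neighborhood of $c$, and $C_{123}\cap X^\circ=E_c\cap X^\circ$. The bundles
$K_\cN|_{E_c}$ and $\cO(E_c)|_{E_c}$ are isomorphic. Their degrees on the
$(-1)$-curve $C_{123}\cap G$ are $-3$ and $-1$, a contradiction.

Assume (a). Let $B$ be the blow-up of $\C^2\times\C^2$ at the origin, with
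exceptional divisor $E$. Write its points as $(t,a',b')$ modulo $\C^\times$,
with image $(a,b)=(ta',tb')$. To such a point we attach the configuration
\[
(1:0:0),\quad(0:1:0),\quad(1:1:t),\quad(0:0:1),\quad(a':1),\quad(b':1).
\]
Distinct points of $B$ give inequivalent configurations. Hence the locus $B^s$
of stable configurations is an open subset of $X^\circ$, in which $C_{123}$ is
$E\cap B^s$. A configuration fails to be stable when two points coincide or four
are collinear. So $B\setminus B^s$ has codimension two, and $E\setminus B^s$
consists of six lines. In particular, the strict transform of every divisor
through $0\in\C^4$ meets $E\cap B^s$.

Let $g:\C^4\dashrightarrow Y$ be induced by $f$. If $\varphi$ is regular near
$c$, then $f^*\varphi$ is regular near $E\cap B^s$, so no polar divisor of
$g^*\varphi$ passes through $0$. Thus $g$ is regular at $0$. Moreover, $g$
contracts no divisor through $0$, since such a divisor would give a second
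contracted divisor meeting $C_{123}$ in $X^\circ$. By Lemma~\ref{lem:small}, a
neighborhood $\cW$ of $0$ is an open subset of some $Y_{\mathbf R}$. As $\cW$ is
smooth, $|R_c|=2$. After shrinking $\cW$, the inverse image of the cusps is an
irreducible surface.

One of the planes $\{a=0\}$ and $\{b=0\}$ is not contained in this surface. Near
a general point of that plane, $g$ is an open immersion into $Y^\circ\subset Z$.
The nearby points off the plane are stable, so they belong to $X^\circ$. The
points of the plane do not belong to $X^\circ$, because stable configurations
approaching them converge in $X$ to a point of $\ell_{45}$ or $\ell_{46}$. Hence
$Z\setminus X^\circ$ has a component of dimension two, contrary to (a).
\end{proof}

\subsection{The discriminant on the del Pezzo surface}
In this subsection, $f:X^\circ\to Y$ is any birational morphism that contracts
no divisor. The Coble map is one example. By Lemma~\ref{lem:small}, we regard
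$X^\circ$ as an open subset of some $Y_{\mathbf R}$ with $|R_c|\le2$.

If $X^\circ$ meets the fiber over a cusp $c$, then $|R_c|=2$ because $X^\circ$
is smooth. In this case, we call the component $A$ of $c$ that is omitted from
$R_c$ \emph{active}. Put $T_A=f^{-1}(c)$, and let $q_A>0$ be the degree of this
smooth irreducible surface. For every other subsystem $A$ of type $A_2$, put
$T_A=\emptyset$ and $q_A=0$. The $T_A$ are pairwise disjoint.

Let $Z_\alpha$ be the intersection of $X^\circ$ with the strict transform of
$D_\alpha$. It is a prime divisor or is empty. Put $\gamma_\alpha=Z_\alpha\cap G$
and $d_\alpha=h\cdot\gamma_\alpha$. For $|R|=2$, the space $V_R$ is a vector
bundle of rank two, and by (Y2) the roots of the omitted component give three
distinct line subbundles. Hence, for distinct roots $\alpha,\beta$ in any
subsystem $A$ of type $A_2$,
\begin{equation}\label{eq:incidence}
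Z_\alpha\cap Z_\beta=T_A\ \text{ transversally},\qquad
\gamma_\alpha\cdot\gamma_\beta=q_A.
\end{equation}

\begin{lem}\label{lem:numerical}
At least twenty-one of the $Z_\alpha$ are nonempty, and
\[
\sum_\alpha d_\alpha=24,\qquad
\sum_{A\ni\alpha}q_A=3d_\alpha+\gamma_\alpha^2,\qquad
\sum_Aq_A=20,\qquad
\sum_\alpha\gamma_\alpha^2=-12.
\]
\end{lem}

\begin{proof}
The only units on $X^\circ$ are the constants. So the number of prime divisors
of $Y_{\mathbf R}$ disjoint from $X^\circ$ is
$\rank\Cl(Y)-\rank\Cl(X^\circ)$. This does not depend on $f$, and it is fifteen
for the Coble map. The first assertion follows.

By \eqref{eq:nine}, $\sum_{\alpha\in c}\gamma_\alpha\sim3h$ on $G$ for each of
the forty cusps. A root lies in ten subsystems of type $3A_2$, a nonorthogonal
pair of roots lies in one, and an orthogonal pair lies in four. Summing over
all cusps gives $\sum_\alpha\gamma_\alpha\equiv12h$, and hence the first
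equality. Summing over the cusps containing $\alpha$ gives
\[
10\gamma_\alpha+N_\alpha+4(12h-\gamma_\alpha-N_\alpha)\equiv30h,
\qquad\text{where }\
N_\alpha=\sum_{\beta\ne\alpha,\ \beta\not\perp\alpha}\gamma_\beta.
\]
Thus $N_\alpha\equiv6h+2\gamma_\alpha$. Intersecting with $\gamma_\alpha$ and
using \eqref{eq:incidence} gives the second equality.

For the third, let $h_1,h_2,h_3$ be the standard generators of $H^2(E_c,\Z)$.
The total Chern class of $\cN$ restricts on $E_c$ to
$(1-h_1-h_2-h_3)\prod_i(1+2h_i)$, whose term of degree two is zero. Hence
$c_2(\cN)$ is the pullback of a class in $H^4(Y,\Q)$. By averaging, we may take
this class to be $W(E_6)$-invariant. By (Y1), the invariant part of $H^4(Y,\Q)$
is spanned by $H^2$. Thus $c_2(\cN)=\kappa\,\rho^*H^2$ for some $\kappa\in\Q$.

Put $q=\sum_Aq_A$. The inverse image of $X^\circ$ in $\cN$ is the blow-up of
$X^\circ$ along the $T_A$. The inverse image $\widetilde G$ of $G$ is therefore
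the blow-up of $G$ at $q$ points, and its normal bundle is the pullback of
$\cO(h)^{\oplus2}$. Since $f^*H=-K_{X^\circ}=3h$, we obtain
\[
18\kappa=c_2(\cN)\cdot\widetilde G
=c_2(\widetilde G)+2h\cdot c_1(\widetilde G)+h^2=(10+q)+4+2.
\]
So $q$ does not depend on $f$. For the Coble map, the nonempty $T_A$ are the ten
quadrics, and $q=20$. Finally, summing the second equality over $\alpha$ gives
$60=72+\sum_\alpha\gamma_\alpha^2$.
\end{proof}

\begin{prop}\label{prop:unique}
One has $f=w\circ\Cob$ for some $w\in W(E_6)$.
\end{prop}

\begin{proof}
Call a root \emph{small} if $d_\alpha=1$ and \emph{large} if $d_\alpha\ge2$. Let
$n$ and $n'$ be the numbers of small and large roots.
Lemmas~\ref{lem:degree-one} and~\ref{lem:numerical} give $n\le20$,
$n+n'\ge21$, and $n+2n'\le24$. Hence the possibilities for $n$ and the degrees
of the large roots are
\[
(20;4),\qquad(20;2,2),\qquad(19;2,3),\qquad(18;2,2,2).
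\]
By Lemma~\ref{lem:numerical} and the Hodge index theorem,
\[
n-12=\sum_{\alpha\text{ large}}\gamma_\alpha^2
\le\frac12\sum_{\alpha\text{ large}}d_\alpha^2.
\]
This excludes the second and third cases. In the other two cases equality holds,
so $\gamma_\alpha\equiv\frac12d_\alpha h$ for every large root. By
Lemma~\ref{lem:degree-one}, every active subsystem contains a large root. By
Lemma~\ref{lem:numerical}, $\sum_{A\ni\beta}q_A=2$ for every small root $\beta$.

Suppose that we are in the case $(18;2,2,2)$, with large roots
$\alpha_1,\alpha_2,\alpha_3$. Each $\gamma_{\alpha_i}$ is anticanonical on $G$,
so it is the inverse image of a line. Therefore $Z_{\alpha_i}$ is the inverse
image in $X^\circ$ of a hyperplane. If $A=\{\alpha_i,\beta,\beta'\}$ is active,
then \eqref{eq:incidence} gives $q_A=d_\beta=d_{\beta'}$. So either $\beta$ and
$\beta'$ are small and $q_A=1$, or $A$ is $A_0=\{\alpha_1,\alpha_2,\alpha_3\}$.
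Each small root lies in two active subsystems of the first kind, so there are
eighteen of these. Since $\sum q_A=20$, the set $A_0$ is an active subsystem.
The surface $T_{A_0}=Z_{\alpha_1}\cap Z_{\alpha_2}$ is the inverse image in
$X^\circ$ of a plane $\Pi\subset\P^4$.

Let $\beta$ be small, with $Z_\beta=C_I\cap X^\circ$, and choose an active
subsystem $A=\{\alpha_i,\beta,\beta'\}$. Since $T_{A_0}\subset Z_{\alpha_i}$, we
have
\[
Z_\beta\cap T_{A_0}=Z_\beta\cap Z_{\alpha_i}\cap T_{A_0}
=T_A\cap T_{A_0}=\emptyset.
\]
Hence $\Pi\cap\{L_I=0\}$ is one of the fifteen singular lines. This holds for at
least nine of the ten hyperplanes, and by (X3) each line lies in four of them.
So $\Pi$ contains at least three of the lines. They meet pairwise, and by (X2)
they are of the form $\ell_{ij},\ell_{kl},\ell_{mn}$. But these three lines have
independent tangent directions at their common point, by \eqref{eq:chart}. This
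is a contradiction.

We are therefore in the case $(20;4)$. After composing $f$ with an element of
$W(E_6)$, we may assume that the large root is $\alpha_0$. Every small root lies
in an active subsystem with $\alpha_0$, so the small roots are the twenty
$\beta_I$. Thus $C_I\cap X^\circ=Z_{\beta_{\sigma(I)}}$ for a permutation
$\sigma$ of the triples. The active subsystems are the ten sets
$\{\alpha_0,\beta_I,\beta_{I^c}\}$, each with $q_A=2$. Two divisors $C_I$ and
$C_{I'}$ over different hyperplanes cannot meet in a surface of degree two,
because their intersection embeds in a plane. Hence $\sigma$ commutes with
taking complements.

If $|I\cap I'|=1$, then $C_I$ and $C_{I'}$ meet in $X^\circ$. The roots
$\beta_{\sigma(I)}$ and $\beta_{\sigma(I')}$ do not lie in a common active
subsystem, so they are orthogonal by \eqref{eq:incidence}. This means that
$|\sigma(I)\cap\sigma(I')|=1$. It follows that $\sigma$ is an automorphism of
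the Johnson graph $J(6,3)$. The automorphism group of this graph is generated by
$S_6$ and complementation \cite[Theorem~9.1.2]{BCN89}. Both are realized in the
stabilizer of $\alpha_0$ in $W(E_6)$, the latter by the reflection in
$\alpha_0$. So we may assume that $\sigma$ is the identity.

Write $(ijk)$ for the minors of a configuration, and consider the cross-ratio
\[
\lambda=\frac{(125)(345)}{(135)(245)},\qquad
1-\lambda=\frac{(145)(235)}{(135)(245)}.
\]
Let $\lambda'$ be the pullback of $\lambda$ under $\Cob^{-1}\circ f$. On $Y$, the
zeros and poles of $\lambda$ and $1-\lambda$ lie among the $D_{\beta_I}$ and the
$D_{e_i-e_j}$. Since $Z_{\beta_I}=C_I\cap X^\circ$ and $Z_{e_i-e_j}=\emptyset$,
the functions $\lambda'/\lambda$ and $(1-\lambda')/(1-\lambda)$ are units on
$X^\circ$. They are therefore constant, which forces $\lambda'=\lambda$. The
same holds after any permutation of the labels. These cross-ratios generate the
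function field of $X$, so $f=\Cob$.
\end{proof}

\subsection{Uniqueness and classification}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Lemma~\ref{lem:no-contraction} and Proposition~\ref{prop:unique} give
$f=w\circ\Cob$. By the proof of Lemma~\ref{lem:no-contraction},
$X^\circ\cap Y^\circ=f^{-1}(Y^\circ)$. This is $X_{\mathrm{com}}$ by
Theorem~\ref{thm:janus}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Write $X_\Sigma=Y_{\mathbf R}$ as in the proof of Theorem~\ref{thm:janus}, so
that $R_c=\emptyset$ at thirty cusps and $|R_c|=2$ at ten. By
Proposition~\ref{prop:subdivision}, the $X_{\Sigma_S}$ correspond bijectively to
the spaces $Y_{\mathbf R'}$ with $R'_c$ arbitrary at the thirty cusps and
$R'_c=R_c$ at the ten. These spaces are semitoroidal by
Lemma~\ref{lem:semitoroidal}. Such a space is smooth exactly when $|R'_c|\ge2$
at all thirty cusps, which leaves $4^{30}=2^{60}$ choices.

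Conversely, let $\psi:X'\to Y_{\mathbf R'}$ be an isomorphism.
Theorem~\ref{thm:rigidity}(b) shows that $\psi$ extends $w\circ\Cob$. Since
$W(E_6)$ permutes the semitoroidal compactifications, we may assume that $w$ is
the identity. Then $X'$ maps to the closure of the graph of $\Cob$, which is
$Y_{\mathbf R}$. Hence $R'_c\supset R_c$ for every $c$. If $|R'_c|=3$ at one of
the ten cusps, then $X'\to X$ has fibers of positive dimension over some
$Q_I\cap X^\circ$, contrary to the assumption. So $R'_c=R_c$ at these cusps, and
$X'$ is one of the $X_{\Sigma_S}$.
\end{proof}

\begin{rem}
If $S$ contains all the equatorial planes, then $X_{\Sigma_S}$ is the blow-up of
$X_\Sigma$ at its singular points. This common compactification is smooth and
projective, and $\cN$ is its blow-up along ten disjoint copies of
$\P^1\times\P^1$. We do not claim that every intermediate $X_{\Sigma_S}$ is
projective.
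\end{rem}

\appendix
\section{On the cubics through the fifteen lines}\label{app:cubics}
The following fact is classical; we include a proof for completeness.

\begin{lem}\label{lem:cubics}
The cubic forms on $\P^4$ vanishing on the fifteen singular lines of the Igusa
quartic form a space of dimension at most five.
\end{lem}

\begin{proof}
In the standard coordinates, the lines are the translates of
$\{x_1=x_2,\ x_3=x_4,\ x_5=x_6\}$ under permutations. The hyperplane
$x_1+x_2+x_3=0$ contains six of them, which form a curve of type $(3,3)$ on a
smooth quadric. The cubics on this hyperplane containing that curve form a space
of dimension $1+4=5$. It therefore suffices to show that no nonzero quadratic
form vanishes on the other nine lines.

Let $v_{ab}$ have entries $-2$ in positions $a,b$ and $1$ elsewhere. The nine
lines join each of $v_{12},v_{13},v_{23}$ to each of $v_{45},v_{46},v_{56}$.
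These six vectors span $\{\sum x_i=0\}$ and have sum zero. Let $\mu$ be the
bilinear form of a quadric containing the nine lines. The six vectors are
isotropic for $\mu$, and the two triples are orthogonal to each other. Pairing
the sum with $v_{12}$ gives $\mu(v_{12},v_{13})+\mu(v_{12},v_{23})=0$. This
equation and its cyclic permutations show that $\mu$ vanishes on the span of the
first triple. The same holds for the second triple, so $\mu=0$.
\end{proof}

\end{document}
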